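\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Equation}{}[section]
\newtheorem{example}[Equation]{Example}
\newtheorem{theorem}[Equation]{Theorem}
\newtheorem{proposition}[Equation]{Proposition}
\newtheorem{lemma}[Equation]{Lemma}
\newtheorem{corollary}[Equation]{Corollary}
\newtheorem{definition}[Equation]{Definition}
\newtheorem{remark}[Equation]{Remark}

\def\End{\operatorname{End}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\hol{\operatorname{hol}}
\def\pr{\operatorname{pr}}
\def\id{\operatorname{id}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\maF{{\mathcal F}}
\def\maH{{\mathcal H}}
\def\maW{{\mathcal W}}
\def\hM{\widehat{M}}
\def\hF{\widehat{F}}

\begin{document}

\title[Betti numbers of transversely symmetric foliations]
{An Atiyah covering theorem for the Betti numbers of transversely symmetric foliations}
\author{Claude}
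\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a foliation of a closed manifold $M$ whose transverse geometry is a symmetric space $X=G/K$ of noncompact type. We prove a covering theorem for $F$ which holds in each degree, and not only for indices. If $G$ and $K$ have the same rank, the $L^2$ Betti numbers of the holonomy covering of $M$ are Connes' Betti numbers of $F$, shifted by half the codimension and multiplied by a constant depending only on $X$. Otherwise they all vanish. In the first case Connes' Betti numbers are therefore rational multiples of the volume of the compact dual of $X$, which answers Atiyah's rationality question for these foliations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{At76}, Atiyah proved that the $L^2$ index of an elliptic operator on a Galois covering equals the index on the base, and he asked whether the individual $L^2$ Betti numbers are rational. In general they are not, \cite{Au13, Gr14}, but they are for linear groups in characteristic zero, \cite{FL06}. In \cite{C79}, Connes attached Betti numbers $\beta_j$ to a foliation with an invariant transverse measure. His index theorem computes their alternating sum, and Heitsch and Lazarov showed that each of them is a leafwise homotopy invariant, \cite{HL91}. In \cite{BH18a}, Benameur and Heitsch carried Atiyah's theorem over to the transverse Dirac operator of a Riemannian foliation with integrable normal bundle. Their result concerns classes in the image of the Baum-Connes map, and in \cite[Conjecture 5.1]{BH18b} they ask for rationality beyond that image. The most basic idempotents which this theory does not reach are the projections onto the leafwise harmonic forms of a single degree. Without a spectral gap they need not belong to the $C^*$-algebra of the foliation at all.

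In this paper we prove a covering theorem and a rationality theorem for these projections. We assume that the foliation $F$ of the closed manifold $M$ is transversely modelled on a symmetric space $X=G/K$ of noncompact type and dimension $q$. Nothing is assumed about the leaves, the integrability of the normal bundle, or the leafwise spectrum. When $G$ and $K$ have the same rank we show that
$$
b^{(2)}_{j+q/2}(\hM) \,\, = \,\, \frac{\chi(X^u)}{\vol(X^u)}\,\beta_j(\hF) \qquad \text{for every } j,
$$
where $X^u$ is the compact dual of $X$. Here $\hM$ is the holonomy covering of $M$, or any larger Galois covering with sofic group. It follows that each of Connes' Betti numbers is a rational multiple of $\vol(X^u)$, and that it is a limit of normalized Betti numbers of finite coverings of $M$. For the universal covering with sofic group, the $\beta_j$ depend only on $X$ and on the homotopy type of $M$, and not on the foliation. When the ranks differ, all the $L^2$ Betti numbers of $\hM$ vanish.

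The closest earlier results concern fibrations and extensions. L\"uck proved the vanishing theorem for mapping tori, \cite{Lu94a}, and observed that $L^2$ Betti numbers of certain fibrations can be computed by twisting with finite dimensional representations, \cite{Lu18}. See also \cite{KS21, BJ22}. There are spectral sequences and product formulas for measured groupoids and locally compact groups in \cite{Ga02, ST10, Pe11}. In our situation the holonomy group may be dense in $G$. There is then no base space, and no normal subgroup or subgroupoid of the usual kind.

The difficulty is that the leafwise $L^2$ cohomology forms a flat bundle over $X$ which is not unitary. This transverse action, which is studied in \cite{AK08}, can grow exponentially. We overcome the growth by twisting with a representation of $G$ of very large highest weight. It is well known that such a twist produces a large spectral gap, \cite{BW00, BV13, BMZ17}. The harmonic projection and the Green operator of $X$ then decay so quickly that they can be transported to $\hM$ along horizontal geodesics. At the end the twist is removed by the theorem of Boschheidgen and Jaikin-Zapirain, \cite{BJ22}.

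We do not settle the conjecture of \cite{BH18b}, nor Atiyah's question for all Riemannian foliations. In particular we obtain no information on the individual $\beta_j$ when the ranks differ. Section \ref{Lie} gives what our method yields for Lie foliations.

\section{Background}\label{background}

Throughout, $X=G/K$ is a symmetric space of noncompact type and dimension $q$, with a fixed $G$-invariant metric and orientation. The group $G$ is the identity component of its isometry group, and $r(x,y)$ is the distance. We say that $X$ has {\em equal rank} if $K$ contains a Cartan subgroup of $G$. This holds for example for even dimensional real hyperbolic spaces and for all bounded symmetric domains. In that case $q$ is even, and we set
$$
\ell \,\, = \,\, q/2, \qquad c(X) \,\, = \,\, \chi(X^u)/\vol(X^u) \,\, > \,\, 0.
$$
By \cite{Bo63}, $X$ covers a closed manifold $B=\Lambda\backslash X$ with $\Lambda\subset G$. In equal rank, Hirzebruch proportionality gives $\chi(B)=(-1)^{\ell}c(X)\vol(B)$.

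Let $M$ be a closed connected manifold. An {\em $X$-foliation} $F$ of $M$ is a foliation defined by local submersions to $X$ whose transition maps belong to $G$. It is Riemannian, and we fix a bundle-like metric for which these submersions are Riemannian. The normal bundle is $\nu=TF^{\perp}$. Every Riemannian foliation whose transverse metric is locally isometric to $X$ becomes an $X$-foliation on a finite covering.

The foliation has a holonomy homomorphism $\hol:\pi_1(M)\to G$, whose image is the {\em holonomy group}. A connected Galois covering $\hM\to M$ with group $\Gamma$ is {\em admissible} if $\hol$ factors through $\Gamma$. The developing map is then a $\Gamma$-equivariant Riemannian submersion
$$
D:\hM\longrightarrow X.
$$
As $\hM$ is complete and $X$ is contractible, $D$ is a trivial fibre bundle with connected fibres. These fibres $L_x=D^{-1}(x)$ are the leaves of the lifted foliation $\hF$, and they have uniformly bounded geometry. If $\Gamma$ is the holonomy group, we call $\hM$ the {\em holonomy covering}, and the $L_x$ are the holonomy coverings of the leaves of $F$. If $\Gamma=\pi_1(M)$, they are the universal coverings of the leaves.

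Denote by $\maH^j_x$ the space of $L^2$ harmonic $j$-forms on $L_x$, by $\Pi_x$ the orthogonal projection onto it, and by $\Pi^j(m,m')$ its kernel. Let $U\subset\hM$ be a fundamental domain. Set
$$
\beta_j(\hF) \,\, = \,\, \int_U \tr \Pi^j(m,m)\,dm,
$$
which is zero unless $0\le j\le\dim F$. For the holonomy covering these are {\em Connes' Betti numbers} $\beta_j(F)$, for the transverse measure given by the volume of $X$.

Let $V$ be a finite dimensional complex representation of $G$, and write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Choose an inner product on $V$ for which $\mathfrak k$ is skew-adjoint and $\mathfrak p$ is self-adjoint, and set $|v|_{x}=|g^{-1}v|$ for $x=gK$. We measure $V$-valued forms on $\hM$ at the point $m$ with $|\cdot|_{D(m)}$. Then $\Gamma$ acts unitarily on $L^2\Omega(\hM;V)$ and commutes with $d$. The $\Gamma$-dimension of the reduced cohomology in degree $n$ is denoted $b^{(2)}_n(\hM;V)$, and $b_n^{(2)}(\hM)$ is the case $V=\C$.

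On a complete manifold, a first order operator with bounded symbol has equal minimal and maximal domains. So the identities for $d$ and for the leafwise differential below need only be checked on smooth compactly supported forms. By a {\em homotopy} between bounded chain maps we always mean a bounded operator $H$ such that their difference is $dH+Hd$. Homotopic chain maps agree on reduced cohomology.

We use two results from the literature. The main theorem of \cite{BJ22} says that if $\Gamma$ is sofic and $\sigma:\Gamma\to GL(V)$ is a homomorphism, then the substitution $g\mapsto\sigma(g)g$ multiplies the von Neumann rank of every matrix over $\C\Gamma$ by $\dim V$. Combined with the $L^2$ de Rham theorem for flat bundles, \cite{Do77, Sh98}, it gives the following.

\begin{theorem}\label{twist}
If $\Gamma$ is sofic, then $b^{(2)}_n(\hM;V)=\dim V\cdot b_n^{(2)}(\hM)$.
\end{theorem}

A finitely generated subgroup of $GL_N(\C)$ embeds in $GL_N(\Z_p)$ for some odd prime $p$, \cite{Ca76}. So it is residually finite, hence sofic, and it has a finite index subgroup $\Gamma_0$ contained in the first congruence subgroup. By \cite{FL06}, matrices over $\Q\Gamma_0$ have integer von Neumann rank. Thus we have

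\begin{theorem}\label{linear}
If $\Gamma$ is a finitely generated subgroup of $GL_N(\C)$, there is an integer $m_0\ge1$ such that the $L^2$ Betti numbers of every $\Gamma$-covering of a closed manifold lie in $\frac1{m_0}\Z$.
\end{theorem}

\section{Statement of the main result}\label{statement}

\begin{theorem}\label{main}
Let $F$ be an $X$-foliation of a closed manifold $M$, and let $\hM$ be an admissible covering whose group $\Gamma$ is sofic.
\begin{enumerate}
\item If $X$ has equal rank, then $b^{(2)}_n(\hM)=c(X)\,\beta_{n-\ell}(\hF)$ for all $n$.
\item If $X$ does not have equal rank, then $b_n^{(2)}(\hM)=0$ for all $n$.
\end{enumerate}
\end{theorem}

The holonomy covering always satisfies the hypothesis. So the next result is unconditional.

\begin{theorem}\label{rational}
Let $F$ be an $X$-foliation of a closed manifold, where $X$ has equal rank. There is an integer $m_0\geq 1$, depending only on the holonomy group, such that for all $j$,
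$$
\beta_j(F)\,\,\in\,\,\frac{\vol(X^u)}{m_0\,\chi(X^u)}\,\Z.
$$
\end{theorem}

For example, the Betti numbers of a transversely hyperbolic foliation of codimension two lie in $(2\pi/m_0)\Z$.

\begin{corollary}\label{cor}
Assume that $X$ has equal rank, and that $\hM$ is as in Theorem \ref{main}.
\begin{enumerate}
\item If $\Gamma_1\supset\Gamma_2\supset\cdots$ are normal subgroups of finite index in $\Gamma$ with trivial intersection, then
$$
\beta_j(\hF)\,\,=\,\,\frac1{c(X)}\,\lim_{i\to\infty}\frac{b_{j+\ell}(\Gamma_i\backslash\hM)}{[\Gamma:\Gamma_i]}.
$$
\item If $\pi_1(M)$ is sofic and $\hM$ is the universal covering, then the $\beta_j(\hF)$ are the same for all $X$-foliations of all closed manifolds homotopy equivalent to $M$.
\item Any given leaf of $\hF$ carries a nonzero $L^2$ harmonic $j$-form if and only if $\hM$ carries a nonzero $L^2$ harmonic $(j+\ell)$-form.
\end{enumerate}
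\end{corollary}

\begin{remark}
In equal rank, the Euler form $e(\nu)$ is $(-1)^\ell c(X)$ times the transverse volume form. So, with $dx_F$ the leafwise volume,
$$
\int_M\tr\Pi^j(m,m)\,e(\nu)\wedge dx_F\,\,=\,\,(-1)^{\ell}\,b^{(2)}_{j+\ell}(\hM).
$$
The left side is the contribution of the units to the cochain $\phi_0$ of \cite{BH18a}, written for the transverse Euler operator and evaluated on the harmonic projection. Summing over $j$ with signs gives an identity of Euler characteristics, which also follows from the index theorems of Atiyah and Connes. The content of Theorem \ref{main} is that the identity holds term by term.
\end{remark}

What we actually prove is the following, in which $\Gamma$ is arbitrary.

\begin{theorem}\label{twisted}
Let $F$ be an $X$-foliation of a closed manifold, and let $\hM$ be any admissible covering. There is a nonzero finite dimensional representation $V$ of $G$ such that, for all $n$,
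$$
b_n^{(2)}(\hM;V)\,\,=\,\,
\begin{cases}
\dim V\cdot c(X)\,\beta_{n-\ell}(\hF)&\text{if $X$ has equal rank,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{theorem}

\section{Kernels on $X$ and their transfer to $\hM$}\label{kernels}

Given $(m,y)\in\hM\times X$, let $v\in T_m\hM$ be the horizontal vector for which $\exp_{D(m)}(D_*v)=y$. Set
$$
\Psi_s(m,y)=\exp_m(sv),\quad 0\le s\le1,\qquad\Psi=\Psi_1,\qquad r=r(D(m),y)=|v|.
$$
A geodesic which starts horizontally stays horizontal and projects to a geodesic. So
$$
D(\Psi(m,y))\,\,=\,\,y.
$$
Running the geodesic backwards shows that $\sigma(m,y)=(\Psi(m,y),D(m))$ is an involution of $\hM\times X$, and it preserves $r$. In particular $\Psi_{y,x}=\Psi(\cdot,y):L_x\to L_y$ is a diffeomorphism with inverse $\Psi_{x,y}$. All these maps are $\Gamma$-equivariant.

\begin{lemma}\label{growth}
There is a constant $C$ such that the differentials and the Jacobians of $\sigma$ and $\Psi_{y,x}$, and the differentials of the $\Psi_s$, are bounded by $Ce^{Cr}$.
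\end{lemma}

\begin{proof}
The curvature of $X$ is bounded and nonpositive, so $(x,y)\mapsto\exp_x^{-1}(y)\in TX$ has differential at most $C(1+r)$ in the Sasaki metric. Horizontal lift is a $\Gamma$-equivariant bundle map $D^*TX\to T\hM$, so its covariant derivative is bounded. As $\hM$ has bounded curvature, the Jacobi equation bounds the differential of $\exp:T\hM\to\hM$ at $sv$ by $Ce^{C|v|}$. This gives the bound for $d\Psi_s$, and the others follow from it.
\end{proof}

\begin{definition}
A kernel of degree $e$ is a smooth $\End(V)$-valued form $k$ of degree $q+e$ on $X\times X$ such that $(g\times g)^*k=gkg^{-1}$ for all $g\in G$. It has rate $N$ if $|k(x,y)|\le Ce^{-Nr(x,y)}$ for some $C$, where we use the operator norm from $(V,|\cdot|_y)$ to $(V,|\cdot|_x)$. Its transfer is the operator of degree $e$ given on $\omega\in\Omega_c(\hM;V)$ by
$$
T_k\,\omega\,\,=\,\,\int_X\Psi^*\omega\wedge(D\times\id)^*k.
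$$
\end{definition}

Here $k$ acts on the values of $\omega$. The integral is over the fibres of $\hM\times X\to\hM$, with the fibre differentials written on the right, so that it commutes with $d$. The form $\Psi^*\omega$ vanishes unless $y$ lies in the compact set $D(\operatorname{supp}\omega)$. Thus $T_k\omega$ is smooth, $T_k$ commutes with $\Gamma$, and Stokes' theorem gives
\begin{equation}\label{stokes}
d\,T_k\,\omega\,\,=\,\,T_k\,d\omega+(-1)^{|\omega|}\,T_{dk}\,\omega .
\end{equation}

These definitions apply in particular to the foliation of $B$ by points, where $\hM=X$ and $\Psi(x,y)=y$. In that case $k\mapsto T_k$ is a bijection from kernels of degree $e$ onto the $G$-equivariant operators of degree $e$ on $\Omega_c(X;V)$ with smooth Schwartz kernel. If $J$ is the operator on $X$ which corresponds to $k$, we say that $J$ has rate $N$ when $k$ does, and we write $T_J$ for the transfer $T_k$ to $\hM$.

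\begin{lemma}\label{bounded}
There is a number $N_0$, independent of $V$, with the following properties.
\begin{enumerate}
\item If $J$ has rate $N\ge N_0$, then $T_J$ is bounded on $L^2\Omega(\hM;V)$.
\item Let $J_1$, $J_2$ and $H$ have rate $N\ge N_0$ and degrees $0$, $0$ and $-1$. Suppose that $J_1$ and $J_2$ commute with $d$, and that $J_1-J_2=dH+Hd$. Then $T_{J_1}$ and $T_{J_2}$ are homotopic chain maps.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $\omega(\Psi(m,y))$ is measured with $|\cdot|_y$, because $D(\Psi(m,y))=y$. So by Lemma \ref{growth} there is $N_1$, independent of $V$, with
$$
|T_J\,\omega(m)|\,\,\le\,\, C\int_Xe^{-(N-N_1)r}\,|\omega(\Psi(m,y))|\,dy.
$$
For $N$ large the weight is integrable, since $X$ has exponential volume growth. Apply the Cauchy-Schwarz inequality, integrate over $m$, and change variables by $\sigma$. If the Jacobian of $\sigma$ is at most $Ce^{N_2r}$, we get
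$$
\|T_J\,\omega\|^2\,\,\le\,\, C\int_{\hM}|\omega(m')|^2\Big(\int_Xe^{-(N-N_1-N_2)\,r(x,D(m'))}\,dx\Big)dm'.
$$
This proves (1).

For (2), let $k_1$ and $k_2$ be the kernels of $J_1$ and $J_2$. Let $h$ be the kernel of the operator $u\mapsto(-1)^{|u|}Hu$. Equation (\ref{stokes}) on $X$ shows that $dk_1=dk_2=0$ and $dh=k_1-k_2$. The same equation on $\hM$ shows that $T_{k_1}$ and $T_{k_2}$ are chain maps, and that $\omega\mapsto(-1)^{|\omega|}T_h\,\omega$ is a homotopy between them.
\end{proof}

\begin{lemma}\label{unit}
Let $k$ be a closed kernel of degree $0$, supported where $r(x,y)\le2$, with $\int_Xk(x,\cdot)=\id_V$. Then $T_k$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Cartan's formula for the family $\Psi_s$ gives $\Psi^*\omega-\Psi_0^*\omega=dI\omega+Id\omega$, where $I$ is the usual integral over $s\in[0,1]$. Set $H\omega=\int_XI\omega\wedge(D\times\id)^*k$. As $\Psi_0(m,y)=m$, and $k$ is closed with integral $\id_V$, we have $T_k-1=dH+Hd$.

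The norms $|\cdot|_x$ and $|\cdot|_y$ are uniformly equivalent for $r(x,y)\le2$. Hence
$$
|H\omega(m)|^2\,\,\le\,\, C\int_0^1\int_{|v|\le2}|\omega(\exp_m(sv))|^2\,dv\,ds,
$$
where $v$ runs over the horizontal vectors at $m$. The geodesic flow preserves the $\Gamma$-cocompact set of horizontal vectors of length at most $2$, and its Jacobian there is bounded above and below for $0\le s\le1$. Integrating over $m$ shows that $H$ is bounded.
\end{proof}

\section{Preliminary Results}\label{prelim}

In this section we work on $X$ alone. Let $A=d+d^*$ and $\Delta=A^2$ act on $L^2\Omega(X;V)$.

\begin{lemma}\label{gap}
For every $a>0$ there is an irreducible representation $V$ of $G$ such that the spectrum of $A$ meets $(-a,a)$ at most in $0$. Moreover $\ker A$ is concentrated in degree $\ell$ if $X$ has equal rank, and is zero otherwise.
\end{lemma}

This is a quantitative form of the vanishing theorems of \cite[Ch.\ II]{BW00}. Compare \cite[\S4]{BV13}.

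\begin{proof}
Extend the metric on $\mathfrak p$ to an invariant bilinear form on $\mathfrak g$, and let $\Omega_G$ be its Casimir element. Let $\mathfrak t\oplus\mathfrak a$ be a Cartan subalgebra of $\mathfrak g$, where $\mathfrak t$ is a Cartan subalgebra of $\mathfrak k$ and $\mathfrak a\subset\mathfrak p$. Equal rank means $\mathfrak a=0$. Fix a positive system for $\mathfrak k$, with half sum $\rho_c$. Let $\rho$ be the half sum of a positive system for $\mathfrak g$. We take $V$ of highest weight $\lambda=t\lambda_0$, where $\lambda_0$ is a dominant element of the root lattice, chosen below, and $t$ is a large integer. The positive constants $c$ and $C$ do not depend on $t$.

The $V$-valued $i$-forms are the sections of the homogeneous bundle with fibre $\wedge^i\mathfrak p^*\otimes V$. By Kuga's lemma, \cite[II.2]{BW00},
$$
\Delta\,\,=\,\,-\Omega_G+|\lambda+\rho|^2-|\rho|^2 ,
$$
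with $\Omega_G$ acting by right differentiation. So $\Delta$ preserves the sections of each irreducible $K$-summand $E_\kappa$, and we estimate it there. The highest weight of such a summand is $\kappa=\theta|_{\mathfrak t}+\xi$, where $\theta$ is a weight of $V$ and $\xi$ is a weight of $\wedge^i\mathfrak p^*_\C$. On sections of $E_\kappa$ we have $-\Omega_G=\nabla^*\nabla-|\kappa+\rho_c|^2+|\rho_c|^2$. Therefore
\begin{equation}\label{bochner}
\Delta\,\,\ge\,\,|\lambda|^2-\big|\theta|_{\mathfrak t}\big|^2-Ct.
\end{equation}

Suppose that $\mathfrak a\ne0$. Choose $\lambda_0$ so that none of its Weyl conjugates vanishes on $\mathfrak a$. This excludes only finitely many proper subspaces. As $\theta$ lies in the convex hull of the conjugates of $\lambda$, we have $|\theta|_{\mathfrak t}|^2\le|\lambda|^2-ct^2$. So $\Delta\ge ct^2-Ct$ in all degrees, and we are done.

Now suppose that $\mathfrak a=0$, and take $\lambda_0=2\rho$. We claim that $\Delta\ge ct-C$ in all degrees $i\neq\ell$. Given $E_\kappa$, choose the positive system $\Phi^+$ of $\mathfrak g$ so that $\theta$ is dominant, and take $\lambda$ and $\rho$ relative to it. Then $\theta=\lambda-\eta$, where $\eta$ is a sum of $n\geq0$ simple roots, and
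$$
|\lambda|^2-|\theta|^2\,\,=\,\,\langle\lambda+\theta,\eta\rangle\,\,\ge\,\,\langle\lambda,\eta\rangle\,\,\ge\,\, ctn.
$$
By (\ref{bochner}), the claim holds on $E_\kappa$ if $n$ exceeds a fixed constant.

In the remaining case $\kappa$ is at bounded distance from $\lambda$. So for large $t$ it is regular and dominant for $\Phi^+$, and $\Phi^+$ contains the fixed positive system of $\mathfrak k$. Write $\rho=\rho_c+\rho_n$, where $\rho_n$ is the half sum of the $\ell$ positive noncompact roots. The spin module $\mathcal S$ of $\mathfrak p$ is self-dual and has $-\rho_n$ as a weight. The sum of $\kappa$ and any weight of $\mathcal S$ is dominant for $\mathfrak k$. So by the Brauer-Klimyk formula, $E_\kappa\otimes\mathcal S$ contains $E_\mu$ with $\mu=\kappa-\rho_n$, and hence $E_\kappa\subset\mathcal S\otimes E_\mu$. By Parthasarathy's formula, \cite{Pa72}, the square of the Dirac operator on sections of $\mathcal S\otimes E_\mu$ is $-\Omega_G+|\mu+\rho_c|^2-|\rho|^2$. This square is nonnegative, so on $E_\kappa$,
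$$
\Delta\,\,\ge\,\,|\lambda+\rho|^2-|\mu+\rho_c|^2\,\,=\,\,2\langle\lambda+\rho,\zeta\rangle-|\zeta|^2,
\qquad\text{where }\ \zeta=\eta+2\rho_n-\xi.
$$
Here $\xi$ is a sum of $i$ distinct noncompact roots. As $i\ne\ell$, these are not exactly the positive noncompact roots. Thus $2\rho_n-\xi$, and so also $\zeta$, is a nonempty sum of a bounded number of positive roots. Hence $\Delta\ge ct-C$, which proves the claim.

Finally, on the orthogonal complement of its kernel in degree $\ell$, the operator $\Delta$ is unitarily equivalent to a summand of $\Delta$ in degrees $\ell\pm1$. So it satisfies the same bound there.
\end{proof}

\begin{proposition}\label{Q}
For every $N$ there are an irreducible representation $V$, and operators $J$, $Q$ and $H$ on $\Omega(X;V)$, of rate $N$ and degrees $0$, $0$ and $-1$, with the following properties.
\begin{enumerate}
\item The kernel of $J$ satisfies the hypotheses of Lemma \ref{unit}.
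\item $dQ=Qd=0$ and $J-Q=dH+Hd$.
\item If $X$ does not have equal rank, then $Q=0$.
\item If $X$ has equal rank, then $Q$ vanishes on forms of degree different from $\ell$, $Q^2=Q$, and its Schwartz kernel satisfies $\tr Q(x,x)=c(X)\dim V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $V$ from Lemma \ref{gap} with $a=4N$. Let $P$ be the projection onto $\ker A$, and let $R$ be the inverse of $A$ on $(\ker A)^\perp$, extended by zero. Then
$$
P=-\frac1{2\pi i}\oint_{|z|=a/2}(A-z)^{-1}dz,\qquad R=\frac1{2\pi i}\oint_{|z|=a/2}(A-z)^{-1}\,\frac{dz}z .
$$
The component $R_-=d^*\Delta^{-1}(1-P)$ of $R$ of degree $-1$ satisfies $1-P=dR_-+R_-d$.

We use the argument of Combes and Thomas, \cite{CT73}. If $\psi$ is a bounded $1$-Lipschitz function, then $e^{N\psi}Ae^{-N\psi}-A$ is a Clifford multiplication of norm at most $N=a/4$. So $\|e^{N\psi}(A-z)^{-1}e^{-N\psi}\|\le4/a$ on the contour. Take for $\psi$ a truncation of $r(y,\cdot)$. For forms $u$ and $u'$ supported in the unit balls about $y$ and $x$, we get
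\begin{equation}\label{offdiag}
|\langle Pu,u'\rangle|+|\langle R_-u,u'\rangle|\,\,\le\,\, Ce^{-Nr(x,y)}\|u\|\,\|u'\|.
\end{equation}

The Levi-Civita connection gives a $G$-invariant Thom form on $TX$ supported in the unit ball bundle. Transport it to $X\times X$ by the exponential map and tensor it with $\id_V$. This is a closed kernel of degree $0$, supported where $r(x,y)\le1$. Its operator $J_0$ is bounded, commutes with $d$, and fixes the constant functions with values in $V$. Set
$$
J=J_0^2,\qquad Q=J_0PJ_0,\qquad H=J_0R_-J_0.
$$
Then (1) and (2) are clear, and (3) follows from Lemma \ref{gap}. The rows and columns of the Schwartz kernel of $J_0$ are smooth, uniformly bounded, and supported in unit balls. So $Q$ and $H$ have smooth kernels, and these have rate $N$ by (\ref{offdiag}).

Suppose that $X$ has equal rank. Then $Q$ is concentrated in degree $\ell$, because $P$ is. By Lemma \ref{unit} for $\hM=X$, the operator $J$ acts as the identity on reduced cohomology. That is, $PJP=P$. Hence $Q^2=J_0PJPJ_0=Q$. Now take traces for the covering $X\to B$. The projection $P$ is of $\Lambda$-trace class, so
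$$
\vol(B)\,\tr Q(x,x)\,\,=\,\,\Tr_\Lambda(J_0PJ_0)\,\,=\,\,\Tr_\Lambda(PJP)\,\,=\,\,\Tr_\Lambda P.
$$
By Atiyah's theorem, \cite{At76}, $(-1)^\ell\Tr_\Lambda P$ is the Euler characteristic of $B$ with coefficients in the flat bundle defined by $V$. This is $\dim V\cdot\chi(B)$, and (4) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first prove Theorem \ref{twisted}. Choose $N\ge N_0$ so large that the integrals over $X$ below converge. By Lemma \ref{growth} this choice can be made before $V$ is chosen. Take $V$, $J$, $Q$ and $H$ from Proposition \ref{Q}. By Lemmas \ref{bounded} and \ref{unit},
\begin{equation}\label{homotopic}
T_Q\ \text{ is a bounded chain map, and is homotopic to the identity.}
\end{equation}
If $X$ does not have equal rank, then $T_Q=0$, so the cohomology vanishes. From now on we assume that $X$ has equal rank.

Let $\Omega^{i,j}$ be the space of $V$-valued forms on $\hM$ of normal degree $i$ and leafwise degree $j$. Set $\maF^i=\bigoplus_{i'\ge i}\Omega^{i',*}$. This is the ideal generated by $D^*\Omega^i(X)$. We write elements of $\Omega^{i,j}$ locally as sums of products $\alpha\wedge D^*u$, where $\alpha$ is a scalar form of bidegree $(0,j)$ and $u\in\Omega^i(X;V)$. For $\omega\in\Omega^{i,j}$ we have $d\omega\equiv d_F\omega$ modulo $\maF^{i+1}$, where $d_F$ is the leafwise differential. The projection onto $\Omega^{\ell,*}$ is denoted $\pr$.

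Set $E=\wedge^\ell T^*X\otimes V$. As $D$ is a Riemannian submersion,
$$
L^2\Omega^{\ell,j}\,\,=\,\,\int^\oplus_XL^2\Omega^j(L_x)\otimes E_x\,dx .
$$
The operator $d_F+d_F^*$ is essentially self-adjoint, \cite{Ch73}, so it is the direct integral of the corresponding operators on the leaves. Hence the reduced cohomology of $(L^2\Omega^{\ell,*},d_F)$ in leafwise degree $j$ is
$$
\maW^j\,\,=\,\,\int_X^\oplus\maH^j_x\otimes E_x\,dx.
$$

\begin{lemma}\label{filtration}
The operator $T_Q$ takes values in $\maF^\ell$ and vanishes on $\maF^{\ell+1}$. For $\omega\in\Omega_c^{\ell,j}$,
$$
(\pr T_Q\,\omega)|_{L_x}\,\,=\,\,\int_X\big(\Psi_{y,x}^*\otimes Q(x,y)\big)\,\omega|_{L_y}\,dy.
$$
\end{lemma}

\begin{proof}
Since $Q$ acts only in degree $\ell=q/2$, its kernel $k$ has degree $\ell$ in $x$ and degree $\ell$ in $y$. The differentials in $x$ are pulled back by $D$, so $T_Q\omega\in\maF^\ell$. Because $D(\Psi(m,y))=y$, we have
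$$
\Psi^*(\alpha\wedge D^*u)\,\,=\,\,\Psi^*\alpha\wedge u(y).
$$
If $u$ has degree greater than $\ell$, then $u(y)\wedge k=0$, so $T_Q$ vanishes on $\maF^{\ell+1}$. If $u$ has degree $\ell$, then $u(y)\wedge k$ has top degree in $y$. So only the part of $\Psi^*\alpha$ of degree zero in $y$ contributes. Modulo $\maF^{\ell+1}$, only the restriction of that part to $L_x$ contributes, and this restriction is $\Psi_{y,x}^*(\alpha|_{L_y})$.
\end{proof}

Each $\Psi_{y,x}$ is a bi-Lipschitz diffeomorphism. So it induces a map on reduced $L^2$ cohomology,
$$
\tau_{x,y}=\Pi_x\Psi_{y,x}^*:\maH^j_y\longrightarrow\maH^j_x,\qquad\|\tau_{x,y}\|\le Ce^{Cr(x,y)}.
$$

\begin{lemma}\label{flat}
$\tau_{x,x}=1$ and $\tau_{x,y}\tau_{y,z}=\tau_{x,z}$.
\end{lemma}

\begin{proof}
The first identity is clear. Let $y_s$ be the geodesic from $x$ to $y$. The diffeomorphisms $\Psi_{z,y_s}\circ\Psi_{y_s,x}:L_x\to L_z$ join $\Psi_{z,x}$ to $\Psi_{z,y}\circ\Psi_{y,x}$. By Lemma \ref{growth} they are uniformly bi-Lipschitz and have bounded derivative in $s$. So Cartan's formula gives a bounded homotopy between the two pull-backs.
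\end{proof}

Define a bounded operator $S$ on $\maW^j$, commuting with $\Gamma$, by
$$
(Sw)(x)\,\,=\,\,\int_X\big(\tau_{x,y}\otimes Q(x,y)\big)\,w(y)\,dy.
$$
Lemma \ref{flat} and $Q^2=Q$ give $S^2=S$.

\begin{proposition}\label{retract}
The reduced cohomology of $L^2\Omega(\hM;V)$ in degree $\ell+j$ is isomorphic to the range of $S$, as a Hilbert $\Gamma$-module. It is zero in degrees less than $\ell$ or greater than $\ell+\dim F$.
\end{proposition}

\begin{proof}
Consider the bounded equivariant operators
$$
f=\pr\circ T_Q:L^2\Omega\longrightarrow L^2\Omega^{\ell,*},\qquad g=T_Q|_{L^2\Omega^{\ell,*}}:L^2\Omega^{\ell,*}\longrightarrow L^2\Omega .
$$
We claim that these are chain maps, for $d$ on $L^2\Omega$ and $d_F$ on $L^2\Omega^{\ell,*}$. If $\omega$ is smooth and compactly supported, then $T_Q\omega\in\maF^\ell$, so
$$
d_Ff\omega\,\,=\,\,\pr\, dT_Q\omega\,\,=\,\,fd\omega.
$$
If in addition $\omega\in\Omega^{\ell,*}$, then $d\omega-d_F\omega\in\maF^{\ell+1}$ is annihilated by $T_Q$, so
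$$
dg\omega\,\,=\,\,T_Qd\omega\,\,=\,\,gd_F\omega.
$$
This proves the claim.

By Lemma \ref{filtration}, $gf=T_Q^2$, so $g_*f_*=1$ on reduced cohomology by (\ref{homotopic}). By the same lemma, $fg$ is the square of the restriction of $\pr\circ T_Q$ to $L^2\Omega^{\ell,*}$, and this restriction induces $S$ on $\maW^j$. So $f_*g_*=S^2=S$. Therefore $f_*$ is an isomorphism onto the range of $S$. The last statement holds because $\Omega^{\ell,j}=0$ unless $0\le j\le\dim F$.
\end{proof}

\begin{proposition}\label{trace}
The range of $S$ has $\Gamma$-dimension $c(X)\dim V\cdot\beta_j(\hF)$.
\end{proposition}

\begin{proof}
Extend $S$ by zero on the orthogonal complement of $\maW^j$. For $m\in L_x$ and $m'\in L_y$ its Schwartz kernel is
$$
S(m,m')\,\,=\,\,t(m,m')\otimes Q(x,y),
$$
where $t(m,m')$ is the kernel of $\tau_{x,y}\Pi_y$. By elliptic regularity and bounded geometry, evaluation at $m$ is uniformly bounded on $\maH^j_x$. So
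$$
\int_{L_y}|t(m,m')|^2\,dm'\,\,\le\,\, C\|\tau_{x,y}\|^2\,\,\le\,\, Ce^{Cr(x,y)}.
$$
As $Q$ has rate $N$, the integral $\int_U\int_{\hM}|S(m,m')|^2\,dm'\,dm$ is finite. That is, $S$ is $\Gamma$-Hilbert-Schmidt. Thus $S=S^2$ is an idempotent of $\Gamma$-trace class, and the dimension of its range is
$$
\Tr_\Gamma(S^2)\,\,=\,\,\int_U\int_X\tr\big(Q(x,y)Q(y,x)\big)\int_{L_y}\tr\big(t(m,m')\,t(m',m)\big)\,dm'\,dy\,dm,
$$
where $x=D(m)$. By Lemma \ref{flat}, $\tau_{x,y}\tau_{y,x}=1$, so the innermost integral is $\tr\Pi^j(m,m)$, which does not depend on $y$. The integral over $y$ is then $\tr Q^2(x,x)=\tr Q(x,x)=c(X)\dim V$. Integrating over $U$ gives the result.
\end{proof}

Propositions \ref{retract} and \ref{trace} prove Theorem \ref{twisted}. Theorem \ref{main} follows by applying Theorem \ref{twist} and dividing by $\dim V$.

The holonomy group is a finitely generated subgroup of the linear group $G$. So Theorem \ref{rational} follows from Theorems \ref{main} and \ref{linear}.

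Part (1) of Corollary \ref{cor} follows from L\"uck's approximation theorem, \cite{Lu94b}, and part (2) from the homotopy invariance of $L^2$ Betti numbers, \cite{Do77}. For part (3), the spaces $\maH^j_x$ are all isomorphic by Lemma \ref{flat}. So any one of them is nonzero exactly when $\beta_j(\hF)>0$. \qed

\section{Statement of the Theorem for Lie foliations}\label{Lie}

By Molino's theory, \cite{Mo88}, the structure of a Riemannian foliation is governed by Lie foliations. Theorem \ref{main} restricts the topology of any manifold carrying a Lie foliation whose structural group has a noncompact simple quotient.

\begin{theorem}
Let $F$ be a Lie foliation of a closed manifold $M$. Suppose that its structural group has a quotient $G$ which is a nontrivial adjoint semisimple group without compact factors, and let $q$ be the dimension of $X=G/K$. Let $\Gamma$ be the image of $\pi_1(M)$ in $G$, and let $\hM$ be the $\Gamma$-covering, or any larger Galois covering with sofic group.

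Then $b_n^{(2)}(\hM)=0$ for $n<q/2$, and for all $n$ if $X$ does not have equal rank. If $q\ge3$, then $b_1^{(2)}(\Gamma)=0$. In particular, $\Gamma$ is then neither a nonabelian free group nor a hyperbolic surface group.
\end{theorem}

\begin{proof}
Compose the developing map of $F$ with the projection from the structural group to $X$. This is an equivariant submersion, so it defines an $X$-foliation of $M$ with holonomy group $\Gamma$. Apply Theorem \ref{main} to it. The first $L^2$ Betti number of $\Gamma$ is at most that of any connected $\Gamma$-covering, which gives the last statements.
\end{proof}

\begin{example}
Let $M\to B=\Lambda\backslash X$ be a smooth fibre bundle with closed connected fibre $Z$, and suppose that $\pi_1(M)$ is sofic. The fibres form an $X$-foliation, and for the universal covering $\beta_j(\hF)=\vol(B)\,b_j^{(2)}(\widetilde Z)$. Theorem \ref{main} becomes
$$
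b^{(2)}_n(\widetilde M)\,\,=\,\,\sum_{i+j=n}b_i^{(2)}(\widetilde B)\,b_j^{(2)}(\widetilde Z),
$$
whatever the monodromy of the bundle.
\end{example}

\begin{example}
Let $\Lambda$ be a torsion-free irreducible cocompact lattice in $G\times G'$, where $G'$ has symmetric space $X'$. The second factor gives an $X$-foliation of $\Lambda\backslash(X\times X')$ with dense leaves. For the rigidity of such examples see \cite{MN25}. The class of $X$-foliations is much larger, since it is closed under pull-back by any map from a closed manifold which is transverse to the foliation. The leaves of a pull-back need not be locally homogeneous, and its normal bundle need not be integrable.
\end{example}

Finally, we point out that there is no analogue of the constant $c(X)$ for flat transverse geometry.

\begin{example}
Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $\alpha$ be a closed one form on $\Sigma$ whose periods are dense in $\mathbb R$. For $a>0$, the form $a\,d\theta+\alpha$ defines a transversely Euclidean foliation of $\Sigma\times\mathbb R/\Z$ with noncompact leaves. Connes' index theorem gives $\beta_1=a(2g-2)$. So $\beta_1$ takes every positive value on this one manifold, all of whose $L^2$ Betti numbers vanish.
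\end{example}

\end{document}
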